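\documentclass[twocolumn,pra,amsmath,amssymb]{revtex4}

\begin{document}
\title{Homodyne detection and loss: the exact limit of local realist models
for ``loophole-free'' Bell tests}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If the overall efficiency $\eta$ of homodyne detection is at most $1/2$, a
classical wave model reproduces the quantum predictions for every state of the
light. Proposed homodyne Bell tests need much more: about 0.77 with two
stations, and 0.69 in the limit of many. It is shown here that $1/2$ is the
exact boundary. Let each of $N$ stations receive one mode, choose between two
local oscillator phases and record the sign of its voltage difference. Some
state with finitely many photons then violates a Bell inequality whenever
$\sum_j(2\eta_j-1)/\eta_j^2>1$. Every common efficiency above $1/2$ is therefore
sufficient, given enough stations. With two stations the CHSH inequality can be
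violated for every common efficiency above $2-\sqrt2\approx0.586$, and for every
efficiency above $1/2$ if only one arm is lossy. The proof rests on a one-sided
form of G.~H.~Hardy's uncertainty principle. It gives a formula for the state,
but no lower bound on the size of the violation.
\end{abstract}

\maketitle

\section{Introduction}
A homodyne detector returns a reading for every pulse, so a Bell test based on
it has no missing outcomes. This was the attraction of the proposals of
Garc\'{\i}a-Patr\'on \textit{et al.}~\cite{GP} and of Nha and
Carmichael~\cite{Nha}. Thompson~\cite{Thompson} accepted these tests as fair and
put forward a classical model for them, in which each pulse is a wave with a
definite phase and the voltage difference is a sinusoidal function of the local
oscillator setting, plus noise. Local realism has since failed loophole-free
tests with other detectors~\cite{2015}, but an all-homodyne test is still being
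sought~\cite{Lanore}. It remains relevant to ask how far a classical account of
homodyne detection can be taken.

Half of the answer is well known. At overall efficiency $\eta\le1/2$, a model of
this kind matches quantum theory for every
state~\cite{Leonhardt,Rahimi}. The efficiencies at which violations have been
predicted lie well above this. For two stations, Oudot
\textit{et al.}~\cite{Oudot} optimised numerically over binnings and over states
with up to six photons per mode, and reached $\eta\approx0.77$. With loss in one
arm only, the circuit of Lanore \textit{et al.}~\cite{Lanore} tolerates 8.1~km of
fibre, or $\eta\approx0.69$. In the limit of many stations, Cavalcanti
\textit{et al.}~\cite{CFRD} reached 0.81 and He \textit{et al.}~\cite{He} 0.69.
Recent work has added violations based on grid states~\cite{Yang,Lopetegui}.
Using explicit measurements other than homodyne detection, Scala and
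Lupo~\cite{Scala} reached $(\sqrt5-1)/2\approx0.618$ for two stations under pure
loss, and asked whether this value is a limit for experimentally accessible
measurements.

This article shows that digitised homodyne readings can violate a Bell
inequality whenever the efficiencies of the $N$ stations satisfy
\begin{equation}
\label{main}
\sum_{j=1}^N\frac{2\eta_j-1}{\eta_j^2}>1 .
\end{equation}
Consequently, \textit{local realism can reproduce all homodyne experiments of
efficiency $\eta$ if and only if $\eta\le1/2$}. Two stations already suffice
above $2-\sqrt2\approx0.586$, which is below all the figures just quoted. The
earlier authors were largely concerned with simple or feasible states, whereas
here the state is unrestricted and the aim is to find the limit of principle.

The Bell inequality used is a known one, due to L.~Hardy~\cite{LHardy} and
extended to many parties by Cereceda~\cite{Cereceda}. The strategy of trading
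the size of a violation for tolerance of loss goes back to
Eberhard~\cite{Eberhard}. The new step is to apply G.~H.~Hardy's uncertainty
principle~\cite{GHHardy,Nazarov} to a \textit{collective} coordinate of all the
beams. This allows one term of the inequality to be removed while the others
are left almost unchanged.

\section{The experiments considered}
A source sends one optical mode to each of $N\ge2$ stations. It may use
``event-ready'' detectors, provided these act independently of the settings, and
``the state'' then means the heralded state. Each station chooses a local
oscillator phase $\theta$ and performs balanced homodyne detection. The
efficiency $\eta_j\in(0,1]$ of station $j$ includes transmission, mode matching
and the photodiodes.

A \textit{local realist model} consists of a hidden variable whose distribution
does not depend on the settings. Given its value, the stations respond
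independently, each according to its own setting.

The model of Sec.~\ref{model} covers all phases and the raw voltages. The
violation needs only the phases $0$ and $\pi/2$ and the sign of the voltage
difference, which is the digitisation used in Refs.~\cite{GP,Thompson}.

\section{Homodyne detection}
Let $q$ and $p$ be the quadratures of a mode, with $[q,p]=i$, so that the vacuum
variance is $1/2$, and put $x_\theta=q\cos\theta+p\sin\theta$. With a strong
local oscillator the voltage difference is proportional to
$\sqrt\eta\,x_\theta+\sqrt{1-\eta}\,x_{\rm vac}$, where $x_{\rm vac}$ belongs to
an independent mode in the vacuum state~\cite{Leonhardt}. Dividing by
$\sqrt\eta$, we may write the reading as
\begin{equation}
\label{reading}
V=x_\theta+n,
\end{equation}
where $n$ is Gaussian noise of mean zero and variance $r/2$, with
\begin{equation}
r=(1-\eta)/\eta .
\end{equation}
The noises at different stations are independent. Since
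$1-r^2=(2\eta-1)/\eta^2$, condition (\ref{main}) is the same as
\begin{equation}
\label{R}
R\equiv\sum_{j=1}^N r_j^2<N-1 .
\end{equation}

\subsection{Probabilities of the digitised outcomes}
Define $m_j(x)=\Pr(x+n_j<0)$. The outcome `$-$' at station $j$ is represented by
the operator $m_j(q_j)$ at phase $0$ and by $m_j(p_j)$ at phase $\pi/2$. Writing
$x_+=\max(x,0)$, the usual bound on a Gaussian tail gives
\begin{equation}
\label{tail}
0\le m_j(x)\le\exp(-x_+^2/r_j).
\end{equation}
For a perfect station, $m_j$ is a step function and (\ref{tail}) holds with any
positive number in place of $r_j$. In the next section such numbers are
understood to be substituted, small enough to preserve (\ref{R}).

\section{An uncertainty principle for several beams}
\label{unc}
Consider the bounded positive operators
\begin{equation}
\label{AB}
A=\sum_{j=1}^N\,\prod_{l\ne j}m_l(q_l),\qquad
B=\prod_{j=1}^N m_j(p_j)
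\end{equation}
on $L^2(\mathbb R^N)$. Each term of $A$ describes `$-$' at phase $0$ at all
stations but one, and $B$ describes `$-$' at phase $\pi/2$ at every station. It
will be shown that an unnormalised wave function can imitate any given one as
far as $A$ is concerned, while being almost invisible to $B$.

\medskip\noindent
\textbf{Proposition.} \textit{If (\ref{R}) holds, then for every
$\phi\in L^2(\mathbb R^N)$ the quantity}
\begin{equation}
\label{J}
J(\psi)=\|A^{1/2}(\psi-\phi)\|^2+\|B^{1/2}\psi\|^2
\end{equation}
\textit{has infimum zero over $\psi\in L^2(\mathbb R^N)$.}
\medskip

The derivation uses the following one-sided form of Hardy's theorem, in which
$\hat g(K)=(2\pi)^{-1/2}\int g(t)e^{-iKt}dt$. One-sided versions are due to
Nazarov~\cite{Nazarov}. A proof of the form needed is given in the Appendix.

\medskip\noindent
\textbf{Lemma.} \textit{Let $g\in L^2(\mathbb R)$ and $a,b>0$ with $ab>1$. If}
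\begin{equation}
\label{hardy}
\int_0^\infty\!|g|^2e^{at^2}dt<\infty,\quad
\int_0^\infty\!|\hat g|^2e^{bK^2}dK<\infty,
\end{equation}
\textit{then $g=0$.}

\subsection{The two ranges have only zero in common}
\label{ranges}
Suppose that
\begin{equation}
\label{w}
w=A^{1/2}f=B^{1/2}h
\end{equation}
for some $f,h\in L^2(\mathbb R^N)$. We show that $w=0$.

Make the unitary change of scale $\xi_j=q_j/\sqrt{r_j}$, with conjugate momenta
$k_j=\sqrt{r_j}\,p_j$. Then $A$ is multiplication by a function of $\xi$, and
$B$ is multiplication by a function of $k$. By (\ref{tail}),
\begin{subequations}
\begin{eqnarray}
A(\xi)&\le&\sum_j\exp\Big[-\sum_{l\ne j}(\xi_l)_+^2\Big],\label{Abound}\\
B(k)&\le&\exp\Big[-\sum_j(k_j)_+^2/r_j^2\Big].\label{Bbound}
\end{eqnarray}
\end{subequations}
Introduce the coordinates
\begin{equation}
t=\xi_N,\qquad y_j=\xi_j-\xi_N\quad(j<N).
\end{equation}
Changing $t$ at fixed $y$ moves all the beams together. The momentum conjugate
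to $t$ is $K=\sum_jk_j$, and those conjugate to $y$ are
$\kappa=(k_1,\dots,k_{N-1})$. Both changes of variable preserve volume.

Let $\chi(y)$ be any square-integrable function of unit norm that vanishes
outside some cube $\max_j|y_j|\le L$, and put
\begin{equation}
g(t)=\int w(t,y)\,\chi^*(y)\,dy .
\end{equation}
Then $g\in L^2(\mathbb R)$ and, by Parseval's theorem,
\begin{equation}
\hat g(K)=\int\hat w(K,\kappa)\,\hat\chi^*(\kappa)\,d\kappa .
\end{equation}

For $t\ge L$ and $y$ in the cube, every $\xi_l$ is at least $t-L$. Equations
(\ref{w}) and (\ref{Abound}) and the Cauchy--Schwarz inequality give
\begin{equation}
|g(t)|^2\le Ne^{-(N-1)(t-L)^2}\int|f(t,y)|^2dy .
\end{equation}
The first integral in (\ref{hardy}) is therefore finite for every $a<N-1$.

For $K\ge0$ we have
\begin{equation}
K^2\le\Big[\sum_j(k_j)_+\Big]^2\le R\sum_j(k_j)_+^2/r_j^2 .
\end{equation}
By (\ref{Bbound}), $B(k)\le e^{-K^2/R}$ whatever the value of $\kappa$, and so
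\begin{equation}
|\hat g(K)|^2\le e^{-K^2/R}\int|\hat h(K,\kappa)|^2d\kappa .
\end{equation}
The second integral in (\ref{hardy}) is therefore finite for $b=1/R$.

By (\ref{R}) we can choose $a$ with $R<a<N-1$. Then $ab>1$, and the Lemma gives
$g=0$. The permitted functions $\chi$ include an orthonormal basis of
$L^2(\mathbb R^{N-1})$, so $w=0$.

\subsection{Derivation of the Proposition}
The remaining step is a standard duality for operator
ranges~\cite{Fillmore}. (Disjointness of such ranges is also a known criterion
for complementarity~\cite{Kiukas}.) The pairs $(A^{1/2}\psi,B^{1/2}\psi)$ form a
subspace $M$ of $L^2\oplus L^2$, and $\inf J$ is the squared distance from
$(A^{1/2}\phi,0)$ to $M$.

A pair $(f,-h)$ is orthogonal to $M$ exactly when $A^{1/2}f=B^{1/2}h$. We have
just seen that this forces $A^{1/2}f=0$, and hence
$\langle f,A^{1/2}\phi\rangle=0$. Thus $(A^{1/2}\phi,0)$ is orthogonal to
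$M^\perp$. It therefore lies in the closure of $M$, which proves the
Proposition.

A minimising family can be written down. For $\lambda>0$, the minimum of
$J(\psi)+\lambda\|\psi\|^2$ is attained at
\begin{equation}
\label{state}
\psi_\lambda=(A+B+\lambda)^{-1}A\phi .
\end{equation}
For each fixed $\psi$ we have $J(\psi_\lambda)\le J(\psi)+\lambda\|\psi\|^2$.
Letting $\lambda\to0$ and then taking the infimum over $\psi$ gives
\begin{equation}
\label{limit}
\lim_{\lambda\to0}J(\psi_\lambda)=0 .
\end{equation}

\section{The classical model and its limit}

\subsection{The local realist model}
\label{model}
\textit{If at most one station has efficiency above $1/2$, there is a local
realist model for every state and all phases.} This is
known~\cite{Leonhardt,Rahimi}, but the derivation is short.

Let $|\alpha\rangle$ denote a coherent state and put
$X_\theta(\alpha)=\sqrt2\,|\alpha|\cos(\theta-\arg\alpha)$. Antinormal ordering
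gives, for real $u$,
\begin{equation}
\label{anti}
\int\frac{d^2\alpha}{\pi}\,e^{iuX_\theta(\alpha)}|\alpha\rangle\langle\alpha|
=e^{-u^2/4}e^{iux_\theta}.
\end{equation}
Suppose first that every $r_j\ge1$. For a state $\rho$, draw the amplitudes
$\alpha=(\alpha_1,\dots,\alpha_N)$ from the Husimi density
$\pi^{-N}\langle\alpha|\rho|\alpha\rangle$, and let station $j$ report
\begin{equation}
\label{wave}
V_j=\sqrt2\,|\alpha_j|\cos(\theta_j-\arg\alpha_j)+n_j',
\end{equation}
where the $n_j'$ are independent Gaussian noises of variance $(r_j-1)/2$. By
(\ref{anti}), the joint characteristic function of the $V_j$ is the expectation
in $\rho$ of $\prod_j\exp(iu_jx_{\theta_j}-r_ju_j^2/4)$. This is exactly the
prediction of (\ref{reading}). The response (\ref{wave}) is that of Thompson's
model, with the Husimi density in place of her two-valued phase.

If station 1 alone has $r_1<1$, take $\alpha_2,\dots,\alpha_N$ as the hidden
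variable. Let station 1 respond with the quantum probabilities for the
normalised conditional state
$\langle\alpha_2\cdots\alpha_N|\rho|\alpha_2\cdots\alpha_N\rangle$, and the
others as in (\ref{wave}). Applying (\ref{anti}) to modes $2,\dots,N$ gives the
same characteristic function.

\subsection{The Bell inequality}
Let $\sigma_j$ and $\sigma_j'$ be the signs obtained at station $j$ with phases
$0$ and $\pi/2$ respectively. Define
\begin{eqnarray}
P_0&=&\Pr(\sigma_l=-\mbox{ for all }l),\nonumber\\
P_j&=&\Pr(\sigma_j'=+,\ \sigma_l=-\mbox{ for all }l\ne j),\nonumber\\
P'&=&\Pr(\sigma_l'=-\mbox{ for all }l).
\end{eqnarray}
Every local realist model obeys~\cite{LHardy,Cereceda}
\begin{equation}
\label{bell}
P_0\le P'+\sum_{j=1}^NP_j .
\end{equation}
Indeed, such a model supplies a joint distribution for all $2N$ signs. When all
the $\sigma_l$ are negative, either all the $\sigma_l'$ are negative as well, or
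some $\sigma_j'$ is positive and the event counted by $P_j$ occurs.

For $N=2$, expanding the probabilities in terms of correlations gives
\begin{eqnarray}
S&\equiv&\langle\sigma_1\sigma_2\rangle+\langle\sigma_1'\sigma_2\rangle
+\langle\sigma_1\sigma_2'\rangle-\langle\sigma_1'\sigma_2'\rangle\nonumber\\
&=&2+4(P_0-P_1-P_2-P'),
\end{eqnarray}
so (\ref{bell}) is the CHSH inequality $S\le2$~\cite{CHSH}.

\subsection{A state that violates it}
\noindent
\textbf{Theorem.} \textit{Suppose that (\ref{main}) holds. For every
$\epsilon>0$ there is a pure state, a finite superposition of photon number
states, for which}
\begin{equation}
\label{viol}
P'+\sum_{j=1}^NP_j<\epsilon P_0 .
\end{equation}
\textit{In particular, taking $\epsilon=1$, inequality (\ref{bell}) is violated.}
\medskip

To prove this, note that $P'$ is the expectation of $B$, while $P_0$ and $P_j$
are the expectations of
\begin{eqnarray}
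T_0&=&\prod_lm_l(q_l),\nonumber\\
T_j&=&[1-m_j(p_j)]\prod_{l\ne j}m_l(q_l).
\end{eqnarray}
The factors in each product act on different modes and lie between 0 and 1.
Hence
\begin{equation}
\label{dom}
0\le T_j\le A\qquad(j=0,1,\dots,N).
\end{equation}

Take $\phi$ to be the product of coherent states with
$\langle q_j\rangle=\langle p_j\rangle=-d$. In this state each reading, at
either phase, is Gaussian with mean $-d$ and variance $(1+r_j)/2$. The largest
probability $\delta$ of a `$+$' thus tends to zero as $d$ grows. Fix $d$ so that
$N\delta<\epsilon(1-N\delta)$. We have
\begin{equation}
\langle\phi|T_0|\phi\rangle\ge1-N\delta,\quad
\langle\phi|T_j|\phi\rangle\le\delta\quad(j\ge1).
\end{equation}
This classical pulse satisfies (\ref{bell}) because its value of $P'$ is close
to 1.

Now replace $\phi$ by the vector $\psi_\lambda$ of (\ref{state}). By (\ref{dom}),
for $j=0,\dots,N$,
\begin{equation}
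\big|\,\|T_j^{1/2}\psi_\lambda\|-\|T_j^{1/2}\phi\|\,\big|
\le\|A^{1/2}(\psi_\lambda-\phi)\| .
\end{equation}
By (\ref{limit}), the right-hand side and
$\langle\psi_\lambda|B|\psi_\lambda\rangle$ both tend to zero. Writing
$D=\epsilon T_0-\sum_{j\ge1}T_j-B$, we obtain
\begin{equation}
\lim_{\lambda\to0}\langle\psi_\lambda|D|\psi_\lambda\rangle
\ge\epsilon(1-N\delta)-N\delta>0 .
\end{equation}

Fix a $\lambda$ for which the expectation is positive. Since $D$ is bounded, it
stays positive when $\psi_\lambda$ is truncated at a sufficiently large photon
number. The truncated vector is then non-zero, and normalising it does not change
the sign. This proves (\ref{viol}).

\subsection{The critical efficiencies}
For a common efficiency $\eta$, condition (\ref{R}) reads $r^2<1-1/N$, that is,
\begin{equation}
\label{etaN}
\eta>\eta_N\equiv N-\sqrt{N(N-1)} .
\end{equation}
The first values are $\eta_2\approx0.586$, $\eta_3\approx0.551$ and
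$\eta_4\approx0.536$, and $\eta_N=\frac12+\frac1{8N}+O(N^{-2})$. For any
$\eta>1/2$ it is enough to take $N>\eta^2/(2\eta-1)$. Together with
Sec.~\ref{model}, this establishes the ``if and only if'' statement of the
Introduction.

For two unequal stations, the CHSH inequality can be violated whenever
\begin{equation}
\left(\frac{1-\eta_1}{\eta_1}\right)^2+
\left(\frac{1-\eta_2}{\eta_2}\right)^2<1 .
\end{equation}
If $\eta_2=1$, a violation is thus possible exactly when $\eta_1>1/2$. The second
station need not be perfect: $\eta_1=0.502$ and $\eta_2=0.9$ satisfy the
condition. The result does not follow from the general link between incompatible
binary measurements and CHSH violation~\cite{Wolf}, which allows the second
station arbitrary measurements. Table~\ref{tab} summarises the comparison with
earlier work.

\begin{table}[htbp]
\caption{Efficiencies above which homodyne detection alone can violate a Bell
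inequality. The earlier figures are the lowest reported ones known to us.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Arrangement & Earlier & Here\\ \hline
Two stations, equal loss & 0.77 \cite{Oudot} & $2-\sqrt2$\\
Two stations, one lossy arm & 0.69 \cite{Lanore} & $1/2$ (exact)\\
Any number, equal loss & 0.69 \cite{He} & $1/2$ (exact)
\end{tabular}
\end{ruledtabular}
\end{table}

Since $2-\sqrt2<(\sqrt5-1)/2$, the golden ratio of Ref.~\cite{Scala} is not a
limit for accessible measurements under pure loss.

\section{Validity of the Bell test}
\begin{enumerate}
\item Every heralded pulse gives a sign at every station, and all are counted. No
fair sampling assumption is made and nothing is subtracted.
\item The detector model (\ref{reading}) is used only to predict the violation.
Inequality (\ref{bell}) does not depend on it.
\item The violation is strict and the operators are bounded, so it survives
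sufficiently small errors in the state.
\item There is no conflict with Eberhard's value of $2/3$~\cite{Eberhard}. That
applies when the whole signal is either detected or lost, whereas here a pulse
of many photons is attenuated.
\end{enumerate}

The Theorem does not, however, describe a practical experiment. It controls the
\textit{ratio} of the two sides of (\ref{bell}). Their difference is divided by
$\|\psi_\lambda\|^2$ on normalisation and may be extremely small. No bound has
been obtained on this norm or on the number of photons, and no method of
preparing the state is offered.

\section{Significance of negative Wigner densities}
Thompson pointed out that a double-peaked distribution of voltages can arise
classically, and questioned whether negative Wigner densities estimated by the
Radon transformation could be trusted~\cite{Thompson}. The present test needs no
such estimate. If the Wigner density of the light \textit{after} all losses were
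non-negative, it would itself serve as a hidden variable distribution for the
readings, and (\ref{bell}) would hold. A violation therefore demonstrates
negativity from counts of signs alone.

For $\eta\le1/2$ the attenuated Wigner density is never negative, being a
rescaled Husimi density, further smoothed if $\eta<1/2$~\cite{Leonhardt}. The
common efficiencies at which negativity can survive are thus exactly those at
which some homodyne Bell test can succeed. This is a statement about
efficiencies, and does not imply that every state with a negative Wigner density
gives a violation.

\section{Suggestions for extending the analysis}
\textbf{Electronic noise and other phases} can be included at once. Suppose that
a station uses phases $\theta$ and $\theta'$, labelled so that
$c=\sin(\theta'-\theta)>0$, with total Gaussian noise variances $r/2>0$ and
$r'/2>0$. For any $\mu>0$, the operators $\mu x_\theta$ and
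$x_{\theta'}/(\mu c)$ form a canonical pair, unitarily equivalent to $(q,p)$.
These rescalings do not alter the signs of the readings. Choosing $\mu$ to make
the two rescaled noises equal returns us to (\ref{reading}), with $r$ replaced by
\begin{equation}
r_{\rm eff}=\sqrt{rr'}/c .
\end{equation}
If $r_{\rm eff}\ge1$, the model of Sec.~\ref{model} reproduces these two
measurements. If $r_{\rm eff}<1$, then any $N>1/(1-r_{\rm eff}^2)$ such stations
can violate (\ref{bell}). Every pair of quadrature measurements with Gaussian
noise is therefore either jointly measurable or able to violate a Bell
inequality. The corresponding statement for qubits was proved by Pl\'avala,
G\"uhne and Quintino~\cite{Plavala}.

\textbf{A fixed number of equal stations} leaves the range $1/2<\eta\le\eta_N$
undecided. The constant in Sec.~\ref{ranges} cannot be improved. To see this, let
all $r_j$ lie in $(0,1)$, suppose that $R>N-1$, and choose $0<c_j<r_j^2$ with
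$\sum_j(1-c_j)<1$. Put $w=\exp(-\frac12\sum_jc_j\xi_j^2)$. Since $m_j(x)$ is at
least a constant times $e^{-x^2/r_j}/(1+|x|)$, the functions $|w|^2/A$ and
$|\hat w|^2/B$ are bounded by polynomials times
\begin{eqnarray}
&&\exp\Big[\sum_j(1-c_j)\xi_j^2-\max_j\xi_j^2\Big],\nonumber\\
&&\exp\Big[-\sum_j(c_j^{-1}-r_j^{-2})k_j^2\Big]
\end{eqnarray}
respectively. Both are integrable, so (\ref{w}) has a non-zero solution. This
shows where the present argument stops, but does not provide a local model in the
undecided range.

\textbf{The size of the violation} at a given photon number is the main practical
question. The states (\ref{state}) offer a starting point for numerical searches
like those of Refs.~\cite{Oudot,Lanore}.

\section{Conclusion}
The picture of homodyne detection as the noisy measurement of a classical wave
reproduces quantum theory for all states when the efficiency is at most $1/2$. At
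any higher efficiency there is an experiment, using two phases per station and
only the signs of the voltages, that no local realist model can reproduce. Two
stations are enough above $2-\sqrt2$, and all the way down to $1/2$ if one arm is
lossless. The exact threshold for two equally lossy stations, now known to lie
between $0.5$ and $0.586$, remains open.

\appendix
\section{Derivation of the one-sided uncertainty principle}
By rescaling $t$ we may assume that $a=b>1$ in (\ref{hardy}). Consider the
Bargmann transform~\cite{Bargmann}
\begin{equation}
\label{G}
G(z)=\int g(t)\,e^{-t^2/2+zt-z^2/4}\,dt ,
\end{equation}
an entire function of $z$. Below, $C$ stands for constants that do not depend on
$z$. The Cauchy--Schwarz inequality gives
\begin{equation}
\label{growth}
|G(z)|\le Ce^{({\rm Re}\,z)^2/2-{\rm Re}(z^2)/4}=Ce^{|z|^2/4}.
\end{equation}

For real $z=x\ge0$, the part of (\ref{G}) with $t<0$ is at most $Ce^{-x^2/4}$ in
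modulus. By the first condition in (\ref{hardy}), the part with $t>0$ is at most
\begin{equation}
Ce^{-x^2/4}\Big[\int e^{-(1+a)t^2+2xt}dt\Big]^{1/2}\le Ce^{-\gamma x^2},
\end{equation}
where $\gamma=\frac14-\frac1{2(1+a)}$ lies between $0$ and $\frac14$. Hence
$|G(x)|\le Ce^{-\gamma x^2}$ for $x\ge0$.

Parseval's theorem turns (\ref{G}) into
\begin{equation}
G(-ix)=\int\hat g(K)\,e^{-K^2/2+xK-x^2/4}\,dK .
\end{equation}
The same estimate, now using the second condition in (\ref{hardy}), gives
$|G(-ix)|\le Ce^{-\gamma x^2}$ for $x\ge0$.

For ${\rm Im}\,\zeta\ge0$, with $0\le\arg\sqrt\zeta\le\pi/2$, define
\begin{equation}
H(\zeta)=e^{i\zeta/4}\,G(-i\sqrt\zeta\,).
\end{equation}
This is analytic in the upper half-plane and continuous up to the real axis. The
two estimates just found give
\begin{equation}
\label{decay}
|H(\zeta)|\le Ce^{-\gamma|\zeta|}\qquad(\zeta\mbox{ real}).
\end{equation}
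By (\ref{growth}), $H$ is bounded on the positive imaginary axis and is at most
$Ce^{|\zeta|/4}$ throughout the half-plane. The Phragm\'en--Lindel\"of principle,
applied to each of the two quadrants, shows that $H$ is bounded.

A bounded analytic function in the upper half-plane that is continuous up to the
boundary, and is not identically zero, satisfies~\cite{Koosis}
\begin{equation}
\int_{-\infty}^\infty\frac{\log|H(\zeta)|}{1+\zeta^2}\,d\zeta>-\infty .
\end{equation}
This is incompatible with (\ref{decay}), so $H$, and with it $G$, vanishes
identically. Finally, $e^{-x^2/4}G(-ix)$ is proportional to the Fourier transform
of $g(t)e^{-t^2/2}$. Therefore $g=0$.

\end{document}
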